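# CURRENT STATUS DATA WITH COMPETING RISKS: A SHORT PROOF OF THE LOCAL RATE OF CONVERGENCE OF THE MLE

Claude

*Autonomous unpublished manuscript*

We consider the nonparametric maximum likelihood estimator (MLE) of the sub-distribution functions in the current status model with competing risks. Groeneboom, Maathuis and Wellner [*Ann. Statist.* (2008) **36** 1031–1063] established its local rate of convergence $n^{1/3}$ by analyzing the jump points of its components. We give a short proof under the same conditions. It compares the MLE with a mixture of the MLE and the truth, whose mixing weight depends on time. No characterization of the MLE, preliminary consistency result or entropy bound is needed, and we obtain a tail bound $C\exp(-cx^3)$ for every sample size. The uniform rate for the sum of the components, which was the hardest step of the original proof, follows as a corollary in a sharper form.

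**1. Introduction.** This paper concerns the local behavior of the MLE for current status data with competing risks. The model is the following. A subject fails at a time $X\in\mathbb R$ from a cause $Y\in\{1,\dots,K\}$, and is inspected once, at a time $T$ that is independent of $(X,Y)$. The inspection reveals whether $X\le T$ and, if so, the value of $Y$. The goal is to estimate the sub-distribution functions $F_{0k}(t)=P(X\le t,Y=k)$, $k=1,\dots,K$.

The MLE for this problem was studied in [6, 7]. Groeneboom, Maathuis and Wellner proved that it converges locally at rate $n^{1/3}$ ([4], Theorem 4.17), and used this in [5] to find its limiting distribution. The difficulty is that the likelihood couples the $K$ components, which jump at different places. The proof in [4] derives optimality conditions at the jump points and localizes them by means of consistency and the global rate. It then bounds the sum of the components on a fixed neighborhood ([4], Theorem 4.10), by ordering their last jumps, and finally returns to the individual components. Malov [9] adapted this argument to obtain a rate in the supremum norm. We know of no other proof for $K\ge2$.

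Our proof treats all components at once and makes no use of their jumps. We move the MLE toward the truth by a fraction $w(t)$, where $w$ equals one within a distance $h$ of the point of interest and decays polynomially beyond that. The width $h$ is read off from the error of the MLE, in such a way that the move preserves monotonicity. Since the move cannot increase the likelihood, a weighted squared error of order at least $h^3$ is bounded by a noise term of order $h\sqrt{h/n}$. This forces $h$ to be of order at most $n^{-1/3}$.

Several ingredients have earlier sources. For $w\equiv1$ our likelihood inequality is the one for convex models in [12, 15, 17], which is used for consistency in [4]. Passing from a pointwise to an integrated error by monotonicity is as in [13] and [4], Proposition 3.3, and the comparison of noise with a parabola follows [8]. Local perturbations of an estimator yield pointwise or uniform rates in [1, 3, 14, 19]. Among these, the argument for Lipschitz regression in [14] is close to ours in spirit, as it also uses a competitor that lies between the estimator and the truth. Decaying weights are a classical way to localize energy estimates, for example for finite elements [11]. What we add is the data-dependent weight that makes such an estimate compatible with the monotonicity constraints.

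The paper is arranged as follows. Section 2 defines the MLE and gives the weighted likelihood inequality. Section 3 contains the local rate (Theorem 3.1), from which we deduce Theorems 4.17 and 4.10 of [4]. It also records the global rate, which the local argument does not use. Technical proofs are in Section 4.

**2. The estimator.** We observe $n$ independent copies $(T_i,\Delta^i)$ of $(T,\Delta)$, where $\Delta_k=1\{X\le T,Y=k\}$ for $k\le K$ and $\Delta_{K+1}=1\{X>T\}$. The distribution of $T$ is $G$. Let $\mathcal F_K$ be the set of $K$-tuples $F$ of sub-distribution functions with $F_+=F_1+\dots+F_K\le1$, and put $F_{K+1}=1-F_+$. Sums and maxima over $k$ run from $1$ to $K+1$. We define the measures

$$V_{nk}(B)=\frac1n\sum_{i=1}^n\Delta^i_k1\{T_i\in B\},\qquad V_k(B)=\int_BF_{0k}\,dG,\qquad Z_{nk}=V_{nk}-V_k .$$

2.1. *Definition of the MLE.* By $\widehat F_n$ we mean any maximizer over $\mathcal F_K$ of

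$$l_n(F)=\sum_k\int\log F_k\,dV_{nk}.$$

A maximizer exists, because $l_n$ is an upper semicontinuous function of finitely many values $F_k(T_i)$, which range over a compact set. We do not need uniqueness. We write

$$D_{nk}=\widehat F_{nk}-F_{0k},\qquad e_n(t)=\max_k|D_{nk}(t)|,\qquad \phi_{nk}=\frac{D_{nk}}{\widehat F_{nk}+F_{0k}},$$

with $0/0=0$. Note that $|\phi_{nk}|\le1$ and $\sum_kD_{nk}=0$. Since $D_{n,K+1}=F_{0+}-\widehat F_{n+}$, the function $e_n$ also bounds the error of the sum.

2.2. *A weighted likelihood inequality.* The following lemma is all that the local argument uses about the likelihood.

LEMMA 2.1. *Let $w:\mathbb R\to[0,1]$ be a continuous function, possibly depending on the data, such that $F^w_k=(1-w)\widehat F_{nk}+wF_{0k}$ is nondecreasing for $k=1,\dots,K$. Then*

$$\int w\,e_n^2\,dG\le4\sum_k\int w\,\phi_{nk}\,dZ_{nk}.\tag{1}$$

PROOF. The tuple $F^w$ belongs to $\mathcal F_K$, and hence so does $\bar F=(\widehat F_n+F^w)/2$. For all $k$, including $K+1$, we have $\bar F_k=(1-w)\widehat F_{nk}+w(\widehat F_{nk}+F_{0k})/2$. At the atoms of $V_{nk}$ the function $\widehat F_{nk}$ is positive, as $l_n(\widehat F_n)>-\infty$. There, concavity of the logarithm and $\log x\ge1-1/x$ give

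$$\log\frac{\bar F_k}{\widehat F_{nk}}\ge w\log\frac{\widehat F_{nk}+F_{0k}}{2\widehat F_{nk}}\ge-w\phi_{nk}.$$

Thus $l_n(\bar F)\le l_n(\widehat F_n)$ implies $\sum_k\int w\phi_{nk}\,dV_{nk}\ge0$. On the other hand, $2F_{0k}\phi_{nk}=D_{nk}-D_{nk}\phi_{nk}$, so that

$$\sum_kF_{0k}\phi_{nk}=-\frac12\sum_k\frac{D_{nk}^2}{\widehat F_{nk}+F_{0k}}\le-\frac{e_n^2}4 .$$

Hence $\sum_k\int w\phi_{nk}\,dV_k\le-\frac14\int we_n^2\,dG$, and (1) follows by subtraction. □

2.3. *Bounds for the noise.* For an interval $J$, we write $\operatorname{osc}_Jf=\sup_Jf-\inf_Jf$ and

$$\omega_n(J)=\max_k\,\sup\{|Z_{nk}(J')|:J'\text{ is a subinterval of }J\}.$$

The right-hand side of (1) is controlled by two routine lemmas, proved in Section 4. The first is an integration by parts. The second combines the inequalities of Bernstein and Dvoretzky–Kiefer–Wolfowitz.

LEMMA 2.2. *Let $1\le k\le K+1$. If $F_{0k}\ge\eta>0$ on an interval $J$, then*

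$$\Big|\int_J\phi_{nk}\,dZ_{nk}\Big|\le\frac5\eta\Big(\sup_Je_n+\operatorname{osc}_JF_{0k}\Big)\omega_n(J).\tag{2}$$

*Moreover, without any conditions,*

$$\Big|\int_{\mathbb R}\phi_{nk}\,dZ_{nk}\Big|\le13\sqrt{\omega_n(\mathbb R)}.\tag{3}$$

LEMMA 2.3. *If $J$ is a fixed interval with $G(J)\le p$, then for all $z>0$,*

$$P(\omega_n(J)>z)\le4(K+1)\exp\Big\{-\frac{nz^2}{8(p+z)}\Big\}.$$

**3. Rate of convergence.** In Sections 3.1 and 3.2 we work under the conditions of [4], Theorems 4.10 and 4.17:

(A) For $k=1,\dots,K$, we have $0<F_{0k}(t_0)<F_{0k}(\infty)$, and $F_{0k}$ and $G$ are continuously differentiable at $t_0$, with derivatives $f_{0k}(t_0)>0$ and $g(t_0)>0$.

These conditions imply $F_{0,K+1}(t_0)>0$. We can therefore fix constants $0<\lambda\le r\le1$ such that on $I=[t_0-4r,t_0+4r]$,

$$F_{0k}\ge\lambda,\qquad\lambda\le|f_{0k}|\le1/\lambda,\qquad\lambda\le g\le1/\lambda,\qquad k=1,\dots,K+1,\tag{4}$$

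where $f_{0,K+1}=-(f_{01}+\dots+f_{0K})$. Only (4) is used below. The positive constants $c$ and $C$, and those implicit in $\lesssim$, depend only on $K$, $\lambda$ and $r$.

3.1. *Local rate of convergence.* Our main result is the following.

THEOREM 3.1. *Under* (A), *for all $n\ge1$, $x>0$ and $s\in[t_0-2r,t_0+2r]$,*

$$P\Big(n^{1/3}\max_k|\widehat F_{nk}(s)-F_{0k}(s)|>x\Big)\le C\exp(-cx^3).$$

PROOF. Put $B_y=[s-y,s+y]$ and $\kappa=\lambda/4$, and note that $B_{2r}\subset I$. Define

$$h=\sup\{e_n(t)/\kappa:\ t\in B_r,\ e_n(t)\ge\kappa|t-s|\}.$$

The point $t=s$ qualifies, so that $e_n(s)\le\kappa h\le1$. Moreover,

$$e_n(t)\le\kappa\,(h\vee|t-s|),\qquad t\in B_r.\tag{5}$$

We may suppose that $h>0$. We apply Lemma 2.1 with

$$w(t)=1\wedge\Big(\frac h{|t-s|\wedge r}\Big)^4,\qquad w(s)=1.$$

The first three steps are deterministic.

*Step 1: the weight is admissible.* The function $w$ is Lipschitz, and $w'=0$ almost everywhere outside the set $\{t:h<|t-s|<r\}$. On that set $|w'(t)|=4w(t)/|t-s|$. Hence, for $k\le K$, (5) and (4) give $|w'D_{nk}|\le4\kappa w\le wf_{0k}$ there. By the product rule,

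$$dF^w_k=(1-w)\,d\widehat F_{nk}+w\,dF_{0k}-w'D_{nk}\,dt\ge0,$$

so that (1) holds.

*Step 2: the left-hand side of* (1). By the definition of $h$, there are a point $u\in B_h\cap B_r$ and an index $k$ with $|D_{nk}(u)|\ge\kappa h/2$. Put $\ell=\lambda\kappa h/4$. Then $\ell\le h\wedge r$, because $\kappa h\le1$ and $\lambda\le r$. So $[u-\ell,u+\ell]$ lies in $B_{2h}\cap I$, where $w\ge1/16$ and $g\ge\lambda$.

Within a distance $\ell$ of $u$, the function $F_{0k}$ differs from $F_{0k}(u)$ by at most $\kappa h/4$. Since $\widehat F_{nk}$ is monotone, it follows that $|D_{nk}|\ge\kappa h/4$ on one of the intervals $[u-\ell,u]$ and $[u,u+\ell]$. Therefore

$$\int we_n^2\,dG\ge\frac1{16}\Big(\frac{\kappa h}4\Big)^2\lambda\ell=ch^3.\tag{6}$$

*Step 3: the right-hand side of* (1). We write $w$ as a mixture of indicators:

$$w(t)=\Big(1\wedge\frac hr\Big)^4+\int_{h\wedge r}^r4h^4y^{-5}\,1_{B_y}(t)\,dy.$$

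Let $S=\sup_{h\le y\le r}y^{-2}\omega_n(B_y)$, with $S=0$ if $h>r$. For $h\le y\le r$, we have $e_n\le\kappa y$ on $B_y$ by (5). Then (2) and (4) give $|\int_{B_y}\phi_{nk}\,dZ_{nk}|\lesssim y\,\omega_n(B_y)\le Sy^3$. Together with (3) and $h\le1/\kappa$, this yields

$$\sum_k\int w\phi_{nk}\,dZ_{nk}\lesssim h^4\sqrt{\omega_n(\mathbb R)}+Sh^4\int_h^\infty\frac{dy}{y^2}\lesssim h^3\Big(\sqrt{\omega_n(\mathbb R)}+S\Big).\tag{7}$$

We insert (6) and (7) in (1) and divide by $h^3$. This shows that there is a constant $\gamma=\gamma(K,\lambda,r)\in(0,1)$ such that

$$\omega_n(\mathbb R)>\gamma^2\qquad\text{or}\qquad\omega_n(B_y)>\gamma y^2\ \text{ for some }y\in[h,r].\tag{8}$$

*Step 4: the probability bound.* We may assume $1\le x<n^{1/3}$, since $C$ can be enlarged and $e_n\le1$. Put $y_j=2^jxn^{-1/3}$. If $e_n(s)>y_0$, then $h>y_0$. Rounding the radius in (8) up to the next $y_j$, we get

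$$P(e_n(s)>y_0)\le P(\omega_n(\mathbb R)>\gamma^2)+\sum_{j\ge1:\,y_j\le2r}P\big(\omega_n(B_{y_j})>\gamma y_j^2/4\big).$$

We apply Lemma 2.3, with $p=1$ in the first term and $p=2y_j/\lambda$ in the others. Since $ny_j^3=8^jx^3$ and $n>x^3\ge1$, the right-hand side is at most

$$C\exp(-cn)+C\sum_{j\ge1}\exp(-c\,8^jx^3)\lesssim\exp(-cx^3).\qquad\square$$

We now obtain Theorem 4.17 of [4].

COROLLARY 3.2. *Assume* (A). *For every $\varepsilon>0$ and $M_1>0$ there is an $M>0$ such that*

$$P\Big(\sup_{|t|\le M_1}n^{1/3}|\widehat F_{nk}(s+n^{-1/3}t)-F_{0k}(s)|>M\Big)<\varepsilon,\qquad k=1,\dots,K,$$

*for all $n\ge(M_1/r)^3$ and $s\in[t_0-r,t_0+r]$.*

PROOF. By monotonicity of $\widehat F_{nk}$, the supremum is attained at $t=\pm M_1$. By (4) it is at most $n^{1/3}\max_\pm e_n(s\pm M_1n^{-1/3})+M_1/\lambda$. Theorem 3.1 applies at both points. □

REMARK 3.3. The coupling of the components causes no difficulty because they all receive the same weight, so that $F^w_1(t),\dots,F^w_{K+1}(t)$ still form a probability vector. Consistency is not needed beforehand because (8) holds for large $h$ as well as for small $h$. For $K=1$, exponential bounds are known from the convex minorant representation of the MLE (see [2]).

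3.2. *Uniform rate on a fixed neighborhood.* In [4] the local rate is deduced from a bound on a fixed neighborhood. Here the implication runs the other way.

COROLLARY 3.4. *Assume* (A). *For every $\varepsilon>0$ there is an $M>0$ such that, for all $n\ge r^{-3}$ and $s\in[t_0-r,t_0+r]$,*

$$P\bigg(\sup_{|t-t_0|\le r}\frac{n^{1/3}e_n(t)}{\{\log(2+n^{1/3}|t-s|)\}^{1/3}}>M\bigg)<\varepsilon.\tag{9}$$

PROOF. Consider the grid points $t_{nj}=s+jn^{-1/3}$, $j\in\mathbb Z$, that lie in $[t_0-2r,t_0+2r]$. By Theorem 3.1, the bound $n^{1/3}e_n(t_{nj})\le x\{\log(2+|j|)\}^{1/3}$ holds at all of them, except with probability at most $C\sum_{j\in\mathbb Z}(2+|j|)^{-cx^3}$. This is less than $\varepsilon$ for large $x$.

Each $t\in[t_0-r,t_0+r]$ lies between two such points $t_{nj}$ and $t_{n,j+1}$, with $|j|\vee|j+1|\le1+n^{1/3}|t-s|$. Monotonicity and (4) give

$$e_n(t)\le\max\{e_n(t_{nj}),e_n(t_{n,j+1})\}+n^{-1/3}/\lambda.$$

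Hence $M=2x+2/\lambda$ suffices. □

REMARK 3.5. Theorem 4.10 of [4] states that, for each $\beta\in(0,1)$,

$$\sup_{|t-t_0|\le r}\frac{n^{1/3}|\widehat F_{n+}(t)-F_{0+}(t)|}{(1\vee n^{1/3}|t-t_0|)^\beta}=O_p(1).$$

This follows from (9) with $s=t_0$, since $|\widehat F_{n+}-F_{0+}|\le e_n$. The bound (9) replaces the power by a logarithm and covers every component. It also gives the uniform rate $(n/\log n)^{1/3}$ of [9] near $t_0$. The result in [9] extends to the left endpoint of the support, which we do not treat.

3.3. *Global rate of convergence.* For completeness we include Theorem 4.1 of [4], which requires no conditions on $F_0$ or $G$. The proof in Section 4 replaces bracketing entropy by a blocking argument, of a kind familiar from isotonic regression [18].

PROPOSITION 3.6. *Let $H_n^2=\frac12\sum_k\int(\widehat F_{nk}^{1/2}-F_{0k}^{1/2})^2\,dG$. Then $H_n=O_p(n^{-1/3})$.*

**4. Technical proofs.** We use the following form of integration by parts. If $\psi$ has finite total variation $\operatorname{TV}_J\psi$ on an interval $J$, and $Z$ is a finite signed measure, then

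$$\Big|\int_J\psi\,dZ\Big|\le\Big(\sup_J|\psi|+\operatorname{TV}_J\psi\Big)\sup_{J'\subset J}|Z(J')|,\tag{10}$$

where $J'$ ranges over intervals. To see this, fix $a\in J$ and write $\psi=\psi(a)+\psi_1-\psi_2$, where the $\psi_i$ are nondecreasing, vanish at $a$, and have oscillations that add up to $\operatorname{TV}_J\psi$. Then express each $\psi_i$ as an integral over its level sets, which are intervals.

PROOF OF LEMMA 2.2. On $\{a\ge0,\,b\ge\eta\}$, both partial derivatives of $(a-b)/(a+b)$ are bounded in absolute value by $2/\eta$. Since $\widehat F_{nk}$ and $F_{0k}$ are monotone,

$$\operatorname{TV}_J\phi_{nk}\le\frac2\eta\big(\operatorname{osc}_J\widehat F_{nk}+\operatorname{osc}_JF_{0k}\big)\le\frac4\eta\Big(\sup_Je_n+\operatorname{osc}_JF_{0k}\Big).$$

Also $|\phi_{nk}|\le e_n/\eta$ on $J$, so that (2) follows from (10).

For (3), let $\omega=\omega_n(\mathbb R)\le1$. We may assume $\omega>0$, and we take $\eta=\sqrt\omega$. The set $J=\{F_{0k}\ge\eta\}$ and its complement are intervals, possibly empty. By (2), the integral over $J$ is at most $10\omega/\eta$ in absolute value. Since $|\phi_{nk}|\le1$, the integral over $J^c$ is at most

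$$V_{nk}(J^c)+V_k(J^c)\le2V_k(J^c)+\omega\le2\eta+\omega$$

in absolute value. The two bounds add up to at most $13\sqrt\omega$. □

PROOF OF LEMMA 2.3. We use two classical inequalities. If $N$ is binomial with parameters $n$ and $q$, Bernstein's inequality gives

$$P(|N-nq|>y)\le2\exp\{-y^2/(2nq+2y/3)\}.$$

If $Q_m$ is the empirical distribution function of $m$ independent observations from a distribution function $Q$, the Dvoretzky–Kiefer–Wolfowitz inequality [10] gives

$$P(\|Q_m-Q\|_\infty>y)\le2\exp(-2my^2).$$

Fix $k$ and let $q=V_k(J)\le p$. We may assume $q>0$. The count $N=nV_{nk}(J)$ is binomial with parameters $n$ and $q$. Given $N$, the observation times that it counts are a sample from $Q=V_k(\cdot\cap J)/q$. For every subinterval $J'$ of $J$,

$$n|Z_{nk}(J')|=|N(Q_N-Q)(J')+(N-nq)Q(J')|\le2N\|Q_N-Q\|_\infty+|N-nq|,$$

where the terms involving $Q_N$ vanish if $N=0$. Let $\pi=2\exp\{-nz^2/(8(p+z))\}$. The last term exceeds $nz/2$ with probability at most $\pi$. If it does not, then $N\le n(p+z)$, and the first term exceeds $nz/2$ with conditional probability at most $2\exp\{-n^2z^2/(8N)\}\le\pi$. Summing over $k$ gives the result. □

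This completes the proofs for Sections 3.1 and 3.2.

PROOF OF PROPOSITION 3.6. We use only monotonicity and $l_n(\widehat F_n)\ge l_n(F_0)$. Writing $T_i=G^{-1}(U_i)$ with $U_i$ uniform, and composing all functions with $G^{-1}$, we may therefore take $G$ uniform on $(0,1)$. Put $\psi_k=\widehat F_{nk}^{1/2}-F_{0k}^{1/2}$ and $dW_k=1\{F_{0k}>0\}F_{0k}^{-1/2}\,dZ_{nk}$. Since $\log x\le x-1$, almost surely

$$0\le\tfrac12\{l_n(\widehat F_n)-l_n(F_0)\}\le\sum_k\int\psi_kF_{0k}^{-1/2}\,dV_{nk}=\sum_k\int\psi_k\,dW_k-H_n^2.\tag{11}$$

Split $(0,1)$ into $m=\lceil n^{1/3}\rceil$ consecutive intervals $J_j$ of equal length, and let $\xi_{kj}$ be the supremum of $|W_k(J')|$ over subintervals $J'$ of $J_j$. By symmetrization ([16], Lemma 2.3.1), $E\xi_{kj}^2$ is at most four times the corresponding second moment for the sums $n^{-1}\sum_i\epsilon_i\Delta_k^iF_{0k}(T_i)^{-1/2}1_{J'}(T_i)$, where the $\epsilon_i$ are independent random signs. Given the data, these are differences of partial sums of independent centered variables. Doob's $L_2$ inequality thus gives $E\xi_{kj}^2\le64/(nm)$.

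Let $a_{kj}$ be the average of $|\psi_k|$ over $J_j$, with $a_{k0}=a_{k,m+1}=0$. For $1<j<m$, let $b_{kj}$ be the oscillation of $F_{0k}^{1/2}$ on $J_{j-1}\cup J_j\cup J_{j+1}$, and put $b_{k1}=b_{km}=1$. Then $\sum_{k,j}a_{kj}^2\le2mH_n^2$ and $\sum_jb_{kj}\le5$. Comparing the monotone function $\widehat F_{nk}^{1/2}$ on $J_j$ with its values on the two neighboring intervals, we find

$$\sup_{J_j}|\psi_k|\le a_{k,j-1}+a_{k,j+1}+b_{kj},\qquad\operatorname{TV}_{J_j}\psi_k\le2\sup_{J_j}|\psi_k|+2b_{kj}.$$

By (11), (10) and the Cauchy–Schwarz inequality,

$$H_n^2\le10H_n\Big(2m\sum_{k,j}\xi_{kj}^2\Big)^{1/2}+5\sum_{k,j}b_{kj}\xi_{kj}.$$

Hence $H_n^2\le200m\sum_{k,j}\xi_{kj}^2+10\sum_{k,j}b_{kj}\xi_{kj}$. The expectation of this bound is $O(m/n+(nm)^{-1/2})=O(n^{-2/3})$. □
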